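\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\kk}{\mathfrak k}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathcal U}
\newcommand{\cat}{{}^\frown}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Homogeneous Images of First Countable Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homogeneous continuous image of a first countable compactum need not be first countable, in a model of Martin's Axiom with the continuum as large as we please. It is therefore independent of ZFC whether all such images, or all homogeneous bisequential compacta, are first countable. The example is the branch space of a self-similar tree. We construct its local structure at one point by hand and then force every other point to have the same local structure.
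\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

The Alexandroff duplicate of the Cantor set consists of a closed copy of the Cantor set together with an isolated twin for each of its points. It is a first countable compactum, where by a \emph{compactum} we mean a compact Hausdorff space. Collapse the closed copy to a point. The result is the one-point compactification of an uncountable discrete space, and so a continuous map has destroyed first countability.

The damage is confined to one point, which is easily told apart from all the others. Could the image instead be \emph{homogeneous}, so that any point can be moved to any other by a homeomorphism?

\medskip
\noindent{\bfseries Problem.} If a homogeneous compactum is a continuous image of a first countable compactum, must it be first countable?
\medskip

Among compacta we have the implications
\begin{equation}\label{chain}
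\begin{split}
&\text{image of a first countable compactum}\ \Longrightarrow\ \text{bisequential}\\
&\quad\Longrightarrow\ \text{Fr\'echet}\ \Longrightarrow\ \text{sequential}\ \Longrightarrow\ \text{countably tight},
\end{split}
\end{equation}
see \cite{Mi}. The Problem is thus the version with the strongest hypothesis of Arhangel'skii's old question whether such convergence properties make a homogeneous compactum first countable. For background see the surveys \cite{AvM} and \cite{Ca}.

The answer is yes in many models. A first countable compactum has at most $\mathfrak c=2^{\aleph_0}$ points by Arhangel'skii's Theorem, while a compactum with no point of countable character has at least $2^{\aleph_1}$ points by the \v Cech--Posp\'i\v sil Theorem. This settles the matter when $\mathfrak c<2^{\aleph_1}$, and de la Vega's cardinality bound \cite{dlV} extends the argument to all of the classes in (\ref{chain}). The answer is also yes under PFA, since Dow \cite{D} showed that every countably tight compactum then has a point of countable character.

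In the other direction, Malykhin \cite{Ma} forced a Fr\'echet compactum with no point of countable character. It was a separate problem to obtain such a space as an image of a first countable compactum, or together with Martin's Axiom. Koszmider \cite{K} achieved both, answering a question of Arhangel'skii. These constructions do not provide homogeneity. Van Mill \cite{vM} built a compactum of countable $\pi$-weight and uncountable character which is homogeneous under MA $+\ \neg$CH, but it contains a torus of weight $\aleph_1$ and so lies in none of the classes in (\ref{chain}).

We show that the Problem consistently has a negative answer, and that this is compatible with Martin's Axiom.

Several of our tools come from earlier work. The space is an iterated resolution in the sense of Fedorchuk \cite{F}. Attaching generic data to the nodes of a tree along an iteration, with attention to the branches which appear, follows Koszmider \cite{K}. Van Mill \cite{vM} lifts a map of a fiber by permuting the clopen pieces which accumulate on it. Akin and Hrbacek \cite{AH} make a tree self-similar by choosing data once for each end-equivalence class, and they assemble automorphisms from isomorphisms between the subtrees which leave a branch. We use both devices in Section 3.

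The paper is arranged as follows.

\medskip
In Section 2 we study \emph{scaffolds}. These are locally compact scattered spaces with countable levels, in which each point casts a shadow on every higher level. Countable scaffolds with the same levels are isomorphic, and in many ways.

\medskip
In Section 3 we put a compact topology on $X=C^{\om_1}$, where $C$ is a Cantor set. It depends on one parameter for each end-equivalence class of nodes of the tree $C^{<\om_1}$. The subtrees which leave a branch $x$ form a scaffold $L_x$. For one branch we arrange that this scaffold, denoted $L$, admits a continuous injection into $2^\om$. We prove in ZFC:

\begin{theo}\label{criterion}
If $L_x$ is isomorphic to $L$ for every $x\in X$, then $X$ is homogeneous and is a continuous image of a first countable, zero-dimensional compactum.
\end{theo}

In Section 4 we choose the remaining parameters generically and prove a density result for finite partial isomorphisms from $L$ to $L_x$.

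\medskip
In Section 5 we deduce that these partial isomorphisms form ccc posets which add no new branches to old trees. Iterating, we obtain our main result.

\begin{theo}\label{main}
Let $\kappa=\kappa^{<\kappa}\ge\aleph_2$. There is a ccc extension in which Martin's Axiom holds, $\mathfrak c=\kappa$, and there is a continuous surjection $Y\to X$ of zero-dimensional compacta such that
\begin{enumerate}
\item[(a)] $Y$ is first countable;
\item[(b)] $X$ is homogeneous and has a countable $\pi$-base;
\item[(c)] every point of $X$ has character $\aleph_1$.
\end{enumerate}
\end{theo}

Thus, the Problem is independent of ZFC, and PFA cannot be weakened to MA $+\ \neg$CH in its positive solution. The same follows for each of the wider classes in (\ref{chain}).

\section{\textbf{Scaffolds}}

\subsection{Levels and Shadows}

Fix a countably infinite set $Q$. For maps on a locally compact space we write $f=^*f'$ when they agree outside a compact subset of that space.

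\begin{df}
Let $J$ be a nonempty interval of countable ordinals. A \emph{scaffold} on $J$ is a locally compact Hausdorff space $S$, partitioned into countably infinite \emph{levels} $S_\be$ for $\be\in J$, together with locally constant maps $s_\be:S_{<\be}\to S_\be\times Q$. With $\sigma_\be$ the first coordinate of $s_\be$, we require:
\begin{itemize}
\item[(S1)] For $u\in S_\be$ the \emph{cone} $\{u\}\cup\sigma_\be^{-1}(u)$ is compact and open.
\item[(S2)] If $\de<\be$, then $s_\be\circ\sigma_\de=^*s_\be$ on $S_{<\de}$.
\item[(S3)] If $\be>\min J$, then no fiber of $s_\be$ is compact.
\end{itemize}
\end{df}

The cones cover $S$ and separate points, and so they generate the ring of compact open sets. Let $r_\de:S\to S_{\ge\de}$ be $\sigma_\de$ on $S_{<\de}$ and the identity elsewhere. A locally constant map $f$ on $S$ is \emph{coherent} if $f\circ\sigma_\de=^*f$ on $S_{<\de}$ for every $\de\in J$.

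\begin{lem}\label{basic}
Let $S$ be a scaffold on $J$ and $\de\in J$.
\begin{enumerate}
\item[(a)] If $K$ is compact and open, then $r_\de^{-1}(K)\triangle K$ is a compact open subset of $S_{<\de}$. Hence, $r_\de$ is continuous and proper.
\item[(b)] $S_\de$ is dense in $S_{\ge\de}$, and each noncompact fiber of a coherent map meets $S_\de$ in a set with noncompact closure.
\end{enumerate}
\end{lem}

\begin{proof}
(a): This holds for cones by (S2), and it passes to the ring they generate.

(b): Assume density and let $Z$ be a fiber of a coherent map. The closure of $Z\cap S_\de$ is $Z\cap S_{\ge\de}$. If this is compact, then so is $r_\de^{-1}(Z)$, and hence so is $Z$, by coherence. Density itself follows by induction on levels. If it holds in $S_{<\be}$, apply what we have just proved to a fiber of $s_\be$ over $u\in S_\be$ to see that $S_\de$ accumulates at $u$.
\end{proof}

It follows that the \emph{initial parts} $S_{<\de}$ and the \emph{tails} $S_{\ge\de}$ are scaffolds.

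A \emph{shadow map} of level $\be$ is a locally constant $t_\be:S_{<\be}\to S_\be\times Q$ with $t_\be=^*s_\be$. We write $\tau_\be$ for its first coordinate. Any choice of shadow maps again satisfies (S1)--(S3), and we regard it as defining the same scaffold. The \emph{objects} of $S$ are its points and its shadow maps. A countable scaffold has countably many objects.

An \emph{isomorphism} is a level preserving homeomorphism $h$ such that $t\mapsto(h\times\id)\circ t\circ h^{-1}$ takes shadow maps to shadow maps. So it acts on objects, and we give the set $\Iso(S,S')$ of isomorphisms the topology of pointwise convergence on objects. Composition is continuous.

Let $P(S,S')$ be the set of finite maps, from objects of $S$ to objects of $S'$, which extend to isomorphisms between countable initial parts. We order it by reverse inclusion. It is absolute between models with the same $\om_1$, by $\Sigma^1_1$ absoluteness. A bijection between the two sets of objects whose finite parts all lie in $P(S,S')$ is an isomorphism, because it respects each equation $t(w)=(u,q)$ and so takes cones to cones.

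\subsection{Frames}

A \emph{frame} consists of a finite set $F$ of levels, shadow maps $t_\be$ for $\be\in F$ such that
\begin{equation}\label{exact}
t_\be\circ\tau_\de=t_\be\quad\text{on all of }S_{<\de}
\end{equation}
for $\de<\be$ in $F$, and a finite set $A$ of points with levels in $F$ which is closed under the maps $\tau_\be$. An \emph{isomorphism of frames} with the same $F$ is a level preserving bijection $p:A\to A'$ with $t'_\be\circ p=(p\times\id)\circ t_\be$, together with the assignment $t_\be\mapsto t'_\be$.

Given $t_\be$ and $\de<\be$, we can always choose $t_\de$ to satisfy (\ref{exact}). Each fiber of $t_\be$ meets $S_\de$, and so we can correct $s_\de$ on the compact open set where the equation fails.

A frame \emph{supports} an object if isomorphisms which agree on the frame agree on the object.

\begin{lem}\label{support}
Any finite set of objects is supported by a frame whose top level is the highest of their levels.
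\end{lem}

\begin{proof}
We work downward. Let $\be$ be the highest level not yet treated. Choose $t_\be$ so that (\ref{exact}) holds with the level treated last, and hence with all those treated before. Each given shadow map of level $\be$ comes from $t_\be$ by assigning constant values on finitely many compact open subsets of $S_{<\be}$. So it is determined by $t_\be$, finitely many points of $S_\be$, and finitely many objects of lower level. Add these to the list. Since the levels decrease, the process stops. Finally, close the set of points under the maps $\tau_\be$.
\end{proof}

\begin{prop}\label{extend}
Let $S,S'$ be scaffolds on the same countable interval $J$. Every isomorphism $p$ from a frame in $S$ to a frame in $S'$ extends to an isomorphism $S\to S'$. If $\max F=\max J$, then on the top level we may prescribe any bijection extending $p$.
\end{prop}

\begin{proof}
We use induction on the order type of $J$. The case of one level is trivial.

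\textbf{Case 1:} $J$ has no maximum. Extend $p$ to a large initial part. Given a further object of $S$ or of $S'$, use Lemma \ref{support} to pass to a frame which supports the old frame and this object or its preimage. Repeating this $\om$ times, back and forth, we determine a bijection between all of the objects. It is an isomorphism.

\textbf{Case 2:} $\be=\max J$. We may assume that $\be\in F$. If not, and $\de=\max F$, take a shadow map $s$ of level $\be$ which is constant on $A\cap S_\de$, say with value $(u,q)$. Add $u$ and $s\circ r_\de$ to the frame, where $r_\de$ is computed from $t_\de$. Do the same in $S'$ with the same $q$.

Extend $p$ to a bijection $S_\be\to S'_\be$. For each $\de<\be$ outside $F$ choose $t_\de$ with $t_\be\circ\tau_\de=t_\be$, and likewise in $S'$. List the fibers of $t_\be$ as $Z_0,Z_1,\dots$ and let $Z'_n$ be the corresponding fibers of $t'_\be$. With the restrictions of the chosen maps, these fibers are scaffolds on $J\cap\be$.

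For any two levels, (\ref{exact}) fails on only finitely many of the fibers. So we can choose finite sets $F_n\supset F\cap\be$, increasing slowly to $J\cap\be$, such that (\ref{exact}) holds for $F_n$ on $Z_n$ and $Z'_n$, and $F_n=F\cap\be$ whenever $Z_n$ meets $A$. By induction there are isomorphisms $Z_n\to Z'_n$ which extend $p$ and take $t_\de$ to $t'_\de$ for $\de\in F_n$. Each $\de$ lies in almost every $F_n$, and so their union with $p$ is an isomorphism.
\end{proof}

An automorphism has \emph{compact support} if it is the identity outside a compact set.

\begin{cor}\label{tools}
Let $S,S'$ be scaffolds on $J$.
\begin{enumerate}
\item[(a)] If $J$ is countable, then every element of $P(S,S')$, including the empty one, extends to an isomorphism $S\to S'$.
\item[(b)] An isomorphism between two frames in $S$ with top level $\be$ extends to an automorphism with compact support in $S_{\le\be}$. So the automorphisms with compact support are dense.
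\item[(c)] Every isomorphism $S_{\ge\be}\to S'_{\ge\be}$ extends to an isomorphism $S\to S'$. Suppose it is an automorphism with compact support which fixes the level $\be$ points of a frame $a$ with top level $\be$. Then the extension can be chosen to fix $a$ and to have compact support.
\item[(d)] If $J$ is countable and $f:S\to Q$, $f':S'\to Q$ are coherent with no compact fibers, then $f=f'\circ h$ for some isomorphism $h$.
\end{enumerate}
\end{cor}

\begin{proof}
(a): Combine Lemma \ref{support} with Proposition \ref{extend}.

(b): Choose a finite $B\subset S_\be$ so large that the cones over $B$ have the same union $K$ for $t_\be$ and $t'_\be$, and $K$ contains $A\cup A'$ and every point at which $t_\de\ne t'_\de$ for some $\de\in F$. Apply the proposition to $S_{\le\be}$, prescribing the identity on $S_\be\setminus B$. Keep the resulting map on $K$ and use the identity elsewhere. This still takes one frame to the other, and it is an automorphism by Lemma \ref{basic}(a).

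(c): Apply the proposition to $S_{\le\be}$ with the given bijection on level $\be$. The union of the two maps commutes with the retractions $r_\be$ computed from the frames. It is an isomorphism because $s_\ga\circ r_\be$ is a shadow map for $\ga>\be$. For the last claim use the frame $a$. Then replace the extension by the identity outside $r_\be^{-1}(K)$, where $K$ is a compact open support in the tail.

(d): Identify $Q$ with $\om\times Q$ and use $f$ and $f'$ as shadow maps for a new top level. Then apply the proposition.
\end{proof}

By exchanging finitely many cones as in (b), we can move any compact set off any other. The next result will be used to control the subsets of $\om_1$ added by our forcing.

\begin{lem}\label{generate}
Let $S$ be a scaffold on $\om_1$ and $\al<\al'<\om_1$. Let $b,b'$ be frames with the same nonempty part $a$ below level $\al$. Assume that both have further levels, those of $b$ lying in $[\al,\al')$ and those of $b'$ in $[\al',\om_1)$. Then every automorphism $k$ which fixes $a$ and has compact support in $S_{<\al}$ is a product of automorphisms with compact support, each of which fixes $b$ or fixes $b'$.
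\end{lem}

\begin{proof}
Let $\be$ and $\ga$ be the top levels of $a$ and $b$. Let $\ga'$ be the first level of $b'$ above $\be$, with shadow map $t'$. By (\ref{exact}), an automorphism fixes $b'$ provided that it fixes $a$, is the identity on $S_{\ge\ga'}$, and preserves the fibers of $t'$ within $S_{\ge\be}$.

Intersect a compact open support of $k$ with $S_{\ge\be}$ and remove the points of $a$, which are isolated in this tail. Call the resulting compact set $K$. Let $K^*$ be the union of the cones of the level $\ga$ points of $b$, computed from $b$.

The set $K$ meets finitely many fibers $Z$ of $t'$. As in Proposition \ref{extend}, each $(Z\cap S_{\ge\be})\setminus a$ is a scaffold. Within each of them move $K$ off $K^*$, and then extend downward by Corollary \ref{tools}(c). We obtain $m_1$ which fixes $b'$ with $m_1(K)\cap K^*=\emptyset$.

Now $m_1(K)$ is covered by finitely many cones of level $\ga$ whose vertices are not in $b$. Fix a fiber $Z_0$ of $t'$. By (S2) and Lemma \ref{basic}(b) it contains infinitely many cones of level $\ga$. So Corollary \ref{tools}(b) gives $m_2$ which fixes $b$ with $m_2m_1(K)\subset Z_0$.

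With $m=m_2m_1$, the automorphism $mkm^{-1}$ fixes $a$ and moves no point of $S_{\ge\be}$ outside $Z_0$. Hence it fixes $b'$, and $k=m^{-1}(mkm^{-1})m$ is the required product.
\end{proof}

\subsection{Rulers and Segments}

A \emph{ruler} on a countable scaffold is a coherent map $b$ into $\om$ whose fibers, called \emph{blocks}, are compact and, with finitely many exceptions, nonempty. A ruler restricts to a ruler on each tail. If $b$ is a ruler on $S_{\ge\de}$, then $b\circ r_\de$ is a ruler on $S$. Rulers which agree on a tail are $=^*$.

A \emph{segment} on $[\de,\ga)$ is a triple $(\chi,B,b')$, where $B$ is a scaffold on $[\de,\ga)$ with ruler $b'$ and $\chi:\om\to B_\de\times Q$ has all fibers infinite. Suppose that $A$ is a scaffold ending just below $\de$, with ruler $b$. The \emph{concatenation} $A*B$ is the union of $A$ and $B$ with
\begin{equation}
s_\de=\chi\circ b,\qquad s_\be=s_\be^B\circ r_\de\quad\text{for }\be>\de,
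\end{equation}
and with ruler $b'\circ r_\de$. Its compact open sets are generated by those of $A$ and the preimages under $r_\de$ of those of $B$. The axioms follow directly. An isomorphism $h:A\to A'$ which matches the rulers up to $=^*$ yields an isomorphism $h\cup\id:A*B\to A'*B$.

For each countable limit ordinal $\al$ we fix a model scaffold $E^\al$ on $[0,\al)$. Identify $Q$ with $\om$. The points of level $\de$ are the finitely supported functions $u:[2\de+1,\al)\to\om$, and
\[
s_\be(u)=\bigl(u|[2\be+1,\al),\ u(2\be)\bigr).
\]
The topology is generated by the cones and their complements. Here (\ref{exact}) holds for all pairs of levels. Let $\al_n$ increase to $\al$ and let $K_n$ be the cone of the zero function of level $\al_n$. These cones exhaust $E^\al$, and $b^\al(u)=\min\{n:u\in K_n\}$ is a ruler.

\section{\textbf{The Branch Space}}

\subsection{Decompositions of a Cantor Set}

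Let $C=2^\om\times\mathbb Z_2$, with $\mathbb Z_2$ the $2$-adic integers. A map from an open subset of $C$ into $C$ is \emph{canonical} if it is locally of the form
\[
(v\cat w,\ a)\ \mapsto\ (v'\cat w,\ a+|v'|-|v|)
\]
for finite words $v,v'$. The \emph{orbit} of a point is the countable set of its images under canonical maps. The second factor is there to secure (a) below.

\begin{lem}\label{canon}
\begin{enumerate}
\item[(a)] Canonical maps which agree at a point agree near it.
\item[(b)] A canonical embedding of a clopen set, possibly empty, onto a proper subset of a clopen set $W$ extends to a canonical embedding $C\to W$.
\item[(c)] If $c_0$ and $c$ lie in one orbit, then some canonical homeomorphism of $C$ takes $c_0$ to $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Write both maps near the point using the same $v$. The second coordinate shows that the two words $v'$ have the same length, and so they are equal.

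(b): It suffices to embed $C$ in an arbitrary basic set $[v]\times(a+2^k\mathbb Z_2)$. For $j<2^k$ choose pairwise incomparable words $v_j$ extending $v$ with $j+|v_j|\equiv a$ mod $2^k$. On $2^\om\times(j+2^k\mathbb Z_2)$ use the map which prefixes $v_j$.

(c): If $c\neq c_0$, exchange small disjoint neighborhoods of the two points.
\end{proof}

A \emph{decomposition at} $c$ is a sequence of canonical embeddings $\phi_n:C\to C$ whose ranges partition $C\setminus\{c\}$. Let $D_c$ be the countable poset of finite sequences of canonical embeddings with disjoint ranges which miss $c$. By (b), applied to identity maps, any element of $D_c$ can be extended so as to cover a given clopen subset of $C\setminus\{c\}$. So decompositions exist, and forcing with $D_c$ adds one.

From now on $Q$ is an orbit in $C$. We fix $q_0\in Q$, a map $g:\om\to Q$ with all fibers infinite, and a point $e\in C\setminus Q$. We write $\bar e$ for a constant sequence with value $e$ which continues to $\om_1$.

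\subsection{The Scaffold Along a Branch}

A \emph{node} is an element of $C^\al$ with $0<\al<\om_1$ and a \emph{branch} is an element of $X=C^{\om_1}$. Two nodes of the same limit length are \emph{end-equivalent} if they agree on a final interval. Two nodes of the same successor length are end-equivalent if their last terms lie in one orbit. The \emph{level} of a class is the length of its members. We choose a representative for each limit class and a representative last term for each successor class.

The \emph{standard} classes are those of the nodes $\bar e|\al$, represented by $\bar e|\al$ or by $e$, together with the successor classes with last term in $Q$.

By recursion on length we attach to each node $s\in C^\al$ a scaffold $L_s$ on $[0,\al)$, with levels $\{\de\}\times\om$, and a ruler $b_s$. This uses injective sequences $(m^\de_i)_{i<\om}$ in $\om$, to be specified below, and a \emph{parameter} for each class.

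\textbf{Case 1:} Level $\de+1$. The parameter is a decomposition $(\phi_n)$ at the representative $c_0$. For each $c$ in its orbit fix a canonical homeomorphism $\theta_c$ with $\theta_c(c_0)=c$. Put $\phi_{\de,c,n}=\theta_c\circ\phi_n$, with range $C(\de,c,n)$. By Lemma \ref{canon}(a), if $\theta$ is canonical and defined at $c$, then
\begin{equation}\label{germ}
\theta\bigl(C(\de,c,n)\bigr)=C(\de,\theta(c),n)\quad\text{for all large }n.
\end{equation}
Define
\begin{equation}\label{chi}
\chi_{\de,c}(i)=\begin{cases}((\de,n),q)&\text{if }g(i)=\phi_{\de,c,n}(q),\\
((\de,m^\de_i),q_0)&\text{if }g(i)=c.\end{cases}
\end{equation}
The second line occurs only for $c\in Q$. For $s\in C^\de$ we obtain $L_{s\cat c}$ from $L_s$ by adding level $\de$ with $s_\de=\chi_{\de,c}\circ b_s$. When $\de=0$ this is a single discrete level. The $n$th block of $b_{s\cat c}$ is the cone of $(\de,n)$.

\textbf{Case 2:} Limit level $\al$. Let $L_s$ be the union of the earlier scaffolds. The parameter is a ruler $b_{s_0}$ on $L_{s_0}$, where $s_0$ is the representative. For $s$ in the class let $\epsilon(s)$ be the least $\epsilon$ such that $s$ and $s_0$ agree on $(\epsilon,\al)$, and put $b_s=b_{s_0}\circ r_{\epsilon(s)}$. This is a ruler by the following lemma for shorter nodes.

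\begin{lem}\label{similar}
If $s,s'\in C^\al$ agree on $(\de,\al)$, then $L_s$ and $L_{s'}$ have the same maps $s_\be$ and the same ruler on the tail with levels $[\de,\al)$.
\end{lem}

\begin{proof}
We use induction on $\al$, and only the ruler at a limit needs comment. Either $\epsilon(s),\epsilon(s')\le\de$, and both rulers equal $b_{s_0}$ on the tail, or $\epsilon(s)=\epsilon(s')>\de$, and the two retractions agree on the tail by induction.
\end{proof}

So each $t\in C^{[\de,\ga)}$ determines a segment $[t]$, consisting of $\chi_{\de,t(\de)}$ and this common tail with its ruler. If $s$ is cut into finitely many consecutive parts, then $L_s$ is the concatenation of their segments, and the rulers agree up to $=^*$.

For a branch $x$ let $L_x=\bigcup_\al L_{x|\al}$. By Lemma \ref{similar} and Corollary \ref{tools}(c),
\begin{equation}\label{eventual}
x\text{ and }y\text{ eventually equal}\quad\Longrightarrow\quad L_x\cong L_y.
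\end{equation}
We put $L=L_{\bar e}$. It does not depend on the sequences $m^\de$, since $e\notin Q$.

\begin{prop}\label{standard}
The parameters of the nodes $\bar e|\al$ can be chosen so that there is a continuous injection $\zeta:L\to2^\om$ which omits the zero sequence and maps each level onto a dense set.
\end{prop}

\begin{proof}
We define $\zeta$ level by level. We maintain that the current ruler has nonempty blocks and that every nonempty open subset of $2^\om$ contains the image of a block, and so of infinitely many. We are free to renumber the blocks. At a limit this changes the parameter. At a successor it amounts to renumbering the last decomposition, which only renames the points of the last level.

To add level $\de$, take any decomposition at $e$ and let $I_n$ be the infinite set $\chi_{\de,e}^{-1}(\{(\de,n)\}\times Q)$. Choose distinct, new, nonzero values $\zeta(\de,n)$ so that those with $n$ even are dense. If $\de>0$, choose disjoint infinite sequences of blocks so that the images of the $n$th sequence converge to $\zeta(\de,n)$ and stay within distance $2^{-n}$ of it. Add the remaining blocks to the sequences with $n$ odd, at most one to each. Renumber so that the $n$th sequence is indexed by $I_n$. Then $\zeta$ is continuous at the new points, and the cones with $n$ even preserve our hypothesis.

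At a limit $\al$, identify the scaffold with $E^\al$ by Corollary \ref{tools}(a) and use the cones of $E^\al$. Let $U_n$ list the nonempty clopen subsets of $2^\om$. We choose cones $K_n$ of zero functions whose levels $\al_n$ increase to $\al$. Given $K_n$, the open set $\zeta^{-1}(U_n)\setminus K_n$ contains a point of level $\al_n+1$ and so contains a cone $K'_n$ of level $\al_n$. Choose $K_{n+1}\supset K'_n$. As blocks we take $K_0$, the sets $K'_n$, and the sets $K_{n+1}\setminus(K_n\cup K'_n)$. For each $\de$, all but finitely many blocks are invariant under $r_\de$, and the others are compact. So this is a ruler by Lemma \ref{basic}(a).
\end{proof}

Fix these parameters, and any decompositions for the other standard classes. Choose $m^\de$ so that $\zeta(\de,m^\de_i)$ converges to the zero sequence. Then
\begin{equation}\label{discrete}
\{(\de,m^\de_i):i<\om\}\quad\text{is closed and discrete in }L.
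\end{equation}
For the rest of this section the nonstandard parameters are arbitrary.

\subsection{The Topology}

For branches $z\ne x$ let $\pos_x(z)=(\de,n)$, where $\de$ is the first place at which they differ and $z(\de)\in C(\de,x(\de),n)$. With $\pos_x(x)=\infty$, this maps $X$ onto the one-point compactification of $L_x$. We give $X$ the coarsest topology which makes every $\pos_x$ continuous. For a node $t$ we define $\pos_t$ in the same way, with value $\infty$ on the closed set $X^t$ of branches extending $t$.

\begin{prop}\label{compact}
$X$ is a zero-dimensional compactum, and an ultrafilter $\UU$ converges to $x$ iff $\pos_x(\UU)\to\infty$. Every point has character $\aleph_1$, and $X$ has a countable $\pi$-base.
\end{prop}

\begin{proof}
Clearly $X$ is Hausdorff and zero-dimensional. For $t\in C^\de$ let $f_t(z)=z(\de)$ on $X^t$ and $f_t(z)=g(b_t(\pos_t(z)))$ elsewhere. If $y\in X^t$, then by (\ref{chi})
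\begin{equation}\label{cone}
\pos_y(z)\text{ is in the cone of }(\de,n)\quad\Longleftrightarrow\quad f_t(z)\in C(\de,y(\de),n),
\end{equation}
except possibly when $\pos_t(z)$ lies in one particular block.

Given $\UU$, define $x$ recursively by $x(\de)=\lim f_{x|\de}(\UU)$. By induction using (\ref{cone}), $\pos_x(\UU)$ contains no cone, and so it tends to $\infty$.

Next assume that $\pos_x(\UU)\to\infty$. Let $y\ne x$, $\pos_y(x)=(\de,n)$ and $t=x|\de$. Then $\pos_t(\UU)\to\infty$, and (\ref{cone}) for $x$ gives $f_t(\UU)\to x(\de)$. By (\ref{cone}) for $y$, the ultrafilter $\pos_y(\UU)$ contains the cone of $(\de,n)$. It contains no compact subset of $L_t$, and so it converges to $(\de,n)$. Thus $\UU\to x$, and $X$ is compact.

It follows that the preimages of the neighborhoods of $\infty$ form a base at $x$. Since $L_x$ has $\aleph_1$ compact open sets and is not $\sigma$-compact, the character is $\aleph_1$. Each of these preimages contains one of the open sets $\pos_x^{-1}(0,n)$. These have the form $\{z:z(0)\in U\}$ with $U$ clopen in $C$, and so there are only countably many of them.
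\end{proof}

For $z\notin X^t$ put $\rho_t(z)=t\cat f_t(z)\cat\bar e$.

\begin{lem}\label{retract}
If an ultrafilter $\UU$ contains $X\setminus X^t$ and $\pos_t(\UU)\to\infty$, then $\UU$ and $\rho_t(\UU)$ have the same limit.
\end{lem}

\begin{proof}
Let $y=\lim\rho_t(\UU)\in X^t$ and let $\de$ be the length of $t$. As $r_\de$ is continuous, it suffices to show that $r_\de(\pos_y(\UU))\to\infty$ in $L_y$.

If $f_t(z)\ne y(\de)$, then $r_\de(\pos_y(z))=\pos_y(\rho_t(z))$. So we are done when this holds for $\UU$-almost all $z$. Otherwise, $y=t\cat y(\de)\cat\bar e$ and almost always $r_\de(\pos_y(z))=(\de,m^\de_i)$ with $i=b_t(\pos_t(z))$. This index tends to infinity. Since $L_y$ and $L$ have the same tail from level $\de$ on, (\ref{discrete}) applies.
\end{proof}

\begin{prop}\label{homeo}
If $L_x\cong L_y$, then some homeomorphism of $X$ takes $x$ to $y$.
\end{prop}

\begin{proof}
Let $h$ be an isomorphism. Put $H(x)=y$. If $\pos_x(z)=u=(\de,n)$ and $h(u)=(\de,n')$, let $\theta=\phi_{\de,y(\de),n'}\circ\phi_{\de,x(\de),n}^{-1}$ and
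\[
H(z)=(y|\de)\cat\theta(z(\de))\cat\bigl(z|(\de,\om_1)\bigr).
\]
Then $H$ is a bijection with $\pos_y\circ H=h\circ\pos_x$, and so it is continuous at $x$. Suppose that $\UU\to z\neq x$, with $u$ and $\theta$ as above.

\textbf{Case 1:} $\pos_x^{-1}(u)\in\UU$. By Lemma \ref{similar}, $L_z$ and $L_{H(z)}$ have the same tail from level $\de$ on. For $v\ne z$ in $\pos_x^{-1}(u)$ the point $\pos_z(v)$ lies in this tail. By (\ref{germ}) it equals $\pos_{H(z)}(H(v))$, unless it is one of finitely many points of level $\de$. Hence $H(\UU)\to H(z)$.

\textbf{Case 2:} $\pos_x^{-1}(u)\notin\UU$. Let $t=x|\de$ and $t'=y|\de$. For almost all $v$ the point $w=\pos_x(v)$ lies in $\sigma_\de^{-1}(u)$, and it tends to infinity in $L_t$. So $h(w)$ tends to infinity in $L_{t'}$, and almost always $s_\de(h(w))=(h\times\id)(s_\de(w))$. The second line of (\ref{chi}) contributes at most one block to each cone. Hence, almost always $f_{t'}(H(v))=\theta(f_t(v))$, that is,
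\[
\rho_{t'}(H(v))=H(\rho_t(v)),\qquad\text{with }\rho_t(v)\in\pos_x^{-1}(u).
\]
By Lemma \ref{retract}, $\rho_t(\UU)\to z$. By Case 1, $H(\rho_t(\UU))\to H(z)$. By Lemma \ref{retract} again, $H(\UU)\to H(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Homogeneity follows from Proposition \ref{homeo}. For each $x$ compose $\pos_x$ with an isomorphism onto $L$ and then with $\zeta$. This gives a continuous map $\zeta_x:X\setminus\{x\}\to2^\om$. Each of its nonempty fibers is a fiber of $\pos_x$ and so is closed in $X$.

We resolve $X$ along these maps. On the set $Y=X\times2^\om$ let $\pi$ be the first projection, and put $F_x(x,w)=w$ and $F_x(z,w)=\zeta_x(z)$ for $z\ne x$. Give $Y$ the coarsest topology which makes $\pi$ and every $F_x$ continuous. It is Hausdorff and zero-dimensional. If an ultrafilter satisfies $\pi(\UU)\to x$ and $F_x(\UU)\to w$, then $\UU\to(x,w)$, because each $\zeta_z$ with $z\ne x$ is continuous at $x$. So $Y$ is compact. Finally,
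\[
\{(x,w)\}=F_x^{-1}(w)\setminus\pi^{-1}\bigl(\zeta_x^{-1}(w)\bigr)
\]
is a $G_\de$ set with a closed set removed. Thus, every point is a $G_\de$ and $Y$ is first countable.
\end{proof}

\section{\textbf{Generic Parameters}}

\subsection{The Iteration}

The ground model $V$ contains $Q,g,e$, the standard parameters, $L$, $\zeta$, the sequences $m^\de$, and the scaffolds $E^\al$ with their rulers. We use a finite support iteration of length $\kappa$, with intermediate models $V_\la$. That it is ccc will be proved by induction in Section 5. In discussing stage $\la$ we assume this for the earlier stages.

The \emph{age} of a class is the least $\la$ such that it has a member in $V_\la$. Its representative, and the maps $\theta_c$, are chosen in that model. The \emph{rank} of a class is the pair (age, level), ordered lexicographically. A branch is \emph{new at} $\la$ if it lies in $V_\la$, is not eventually $e$, and is not eventually equal to a branch of an earlier model. Stage $\la$ has three steps.

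\medskip
\textbf{Step 1:} We add parameters for the nonstandard classes of age $\la$. This is a finite support iteration over the levels, and at each level we take the finite support product over the classes. For a successor class we force with $D_{c_0}$. For a limit class of level $\de$ we force with $P(E^\de,L_{s_0})$ to obtain an isomorphism $\iota$, and we put $b_{s_0}=b^\de\circ\iota^{-1}$. All of these posets are countable. Let $V^\de_\la$ be the model obtained after the levels below $\de$, and $V'_\la$ the model obtained after all of them.

\textbf{Step 2:} Among the branches new at $\la$ choose one from each class modulo eventual equality. Force with the finite support product of the posets $P(L,L_z)$ for the chosen $z$. By Corollary \ref{tools}(a) this adds isomorphisms $L\to L_z$.

\textbf{Step 3:} Force with a poset which works toward Martin's Axiom, as specified in Section 5.
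\medskip

For a nonstandard class $\kk$ of rank $(\xi,\de)$, let $N(\kk)$ be the extension of $V^\de_\xi$ by the generics for all other classes of that rank. The generic for $\kk$ is generic over $N(\kk)$.

Let $t\in C^{[\de,\ga)}$ and let $\kk$ be the class of the nodes which end in $t$. We call $[t]$ \emph{pure}, with \emph{end class} $\kk$, if $\ga=\de+1$, or if $\ga$ is a limit and $t$ agrees with the representative of $\kk$. Working downward from $\ga$, we can cut any $[t]$ into finitely many pure segments. A pure segment with a standard end class lies in $V$. If $\kk$ is nonstandard of age $\xi$ and $[t]$ is pure, then $t\in V_\xi$, and so every other class used in $[t]$ has smaller rank than $\kk$.

\subsection{The Density Theorem}

Let $z_1,\dots,z_n$ be branches in $V_\la$. We work in $V'_\la$ and put
\[
\PP=\prod_iP(L,L_{z_i}),\qquad\PP|\al=\prod_iP(L_{<\al},L_{z_i|\al}).
\]
Call a countable limit ordinal $\al$ \emph{good} if the classes of the nodes $z_i|\al$ are distinct, nonstandard and of a common age $\xi$, and each $z_i|\al$ lies in $V_\xi$. We then let $N_\al=V^\al_\xi$. It contains $\PP|\al$.

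\begin{theo}\label{density}
If $\al$ is good, then every dense subset of $\PP|\al$ which belongs to $N_\al$ is predense in $\PP$.
\end{theo}

The parameters at level $\al$ are generic over $N_\al$. The difficulty is that the branches may be chosen above $\al$ with knowledge of these parameters. We deal with this by removing the later parameters one at a time.

\begin{proof}
The dense set determines a dense open $U\subset\prod_i\Iso(L_{<\al},L_{z_i|\al})$. Fix a countable $\ga>\al$. A \emph{configuration} is a tuple $(S_1,\dots,S_n)$ of scaffolds on $[0,\ga)$ in which $S_i$ is the concatenation of $[z_i|\al]$ with finitely many segments, each of which is pure or belongs to $N_\al$. Call it \emph{dense} if the tuples whose restrictions to $L_{<\al}$ lie in $U$ are dense in $\prod_i\Iso(L_{<\ga},S_i)$.

We show that every configuration is dense. Applied to $S_i=L_{z_i|\ga}$ for all $\ga$, this proves the theorem.

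A pure segment after $[z_i|\al]$ is \emph{active} if its end class is nonstandard of age at least $\xi$. The other pure segments lie in $N_\al$. We use induction, first on the largest rank of an active end class and then on the number of active end classes of that rank.

Each case follows the same pattern. We let some generic data vary over a space, and for each value $x$ we have scaffolds $S^x_i$ and isomorphisms $a^x_i:R_i\to S^x_i$. The $R_i$ are fixed, and the restrictions of the $a^x_i$ below $\al$ depend continuously on $x$. For $u\in\prod_iP(L_{<\ga},R_i)$ let
\[
O_u=\{x:\ (a^x_ik_i|L_{<\al})_i\in U\text{ for some tuple of isomorphisms }k\supset u\}.
\]
This set is open, and it has a code in any model containing the fixed data, since membership is witnessed by finite parts of $x$ and $k$. The tuple $(S^x_i)$ is dense iff $x\in O_u$ for every $u$.

\medskip
\textbf{Case 1:} There are no active segments. Then $S_i=[z_i|\al]*B_i$ with $B_i\in N_\al$. Let $s_i$ be the representative of $z_i|\al$. In $N_\al$ choose isomorphisms $j_i:L_{s_i}\to L_{z_i|\al}$ which are the identity on a tail. Put $R_i=E^\al*B_i$. For $x\in\prod_i\Iso(E^\al,L_{s_i})$ let $a^x_i=j_ix_i\cup\id$, and define $S^x_i$ by transport. For fixed $k$ the map $x\mapsto(j_ix_ik_i|L_{<\al})_i$ is a homeomorphism, and so $O_u$ is dense. The actual tuple $(\iota_i)$ gives the original configuration. It is generic over $N_\al$, and so it lies in every $O_u$.

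\medskip
In the remaining cases let $\kk$ be an active end class of largest rank, and let $I$ be the set of $i$ for which $S_i$ has an active segment with end class $\kk$. The model $N(\kk)$ contains $N_\al$, the segments $[z_i|\al]$, and all segments of the configuration other than these. For $i\notin I$ we take $R_i=S_i$ and $a^x_i=\id$.

\medskip
\textbf{Case 2:} $\kk$ has limit level $\de$, with representative $s$. For $i\in I$ write $S_i=A_i*B_i$, cutting at $\de$, where $B_i$ is absent if $\de=\ga$. Let $\be_0\in[\al,\de)$ be the largest left endpoint of the segments in question. In $N(\kk)$ choose isomorphisms $j_i:L_s\to A_i$ which are the identity from level $\be_0$ on. Put $R_i=E^\de*B_i$ and $a^x_i=j_ix\cup\id$ for $x\in\Iso(E^\de,L_s)$. By genericity it suffices to show that $O_u$ is dense.

Let $o\in P(E^\de,L_s)$ and choose $\be\in(\be_0,\de)$ above its levels. Let $G\in V$ be a segment consisting of the tail $E^\de_{\ge\be}$, its ruler, and any $\chi$. For $i\in I$ replace the part of $S_i$ on $[\be,\de)$ by $G$. What remains of each active segment in question splits into pure segments with end classes of smaller rank. So the resulting configuration $(S'_i)$ is dense by induction.

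By Corollary \ref{tools}(c) there is an isomorphism $x':E^\de\to[s|\be]*G$ which is the identity from level $\be$ on. It matches the rulers up to $=^*$. By parts (a) and (b) of that corollary we can compose it with an automorphism of compact support so that it also extends $o$. Let $j'_i$ be $j_i$ below $\be$ and the identity on $G$. Then $j'_ix'\cup\id$ is an isomorphism $R_i\to S'_i$.

Since $(S'_i)$ is dense, there is $k\supset u$ whose composition with these isomorphisms restricts to a member of $U$. This depends on only finitely much of $x'$, all below level $\al$. By Corollary \ref{tools}(a), some $x\in\Iso(E^\de,L_s)$ agrees with $x'$ there and extends $o$. So $x\in O_u$.

\medskip
\textbf{Case 3:} $\kk$ has level $\de+1$, with representative $c_0\notin Q$. A decomposition $(\phi_n)$ at $c_0$ determines a bijection
\[
x:Q\to(\{\de\}\times\om)\times Q,\qquad x(\phi_n(q))=((\de,n),q).
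\]
For $i\in I$ let $c_i$ be the single term of the segment in question. Let $A_i$ be the part of $S_i$ below $\de$, with ruler $b_i$, and let $f_i=\theta_{c_i}^{-1}\circ g\circ b_i$. The shadow map of $S_i$ at level $\de$ is $x\circ f_i$. We use this formula to define $S^x_i$ for an arbitrary bijection $x$, and give the bijections the topology of pointwise convergence.

By Corollary \ref{tools}(d), in $N(\kk)$ we may identify $A_i$ with a disjoint sum, indexed by $Q$, of copies of an initial part of a model scaffold, in such a way that $f_i$ is the index map. This sum is a scaffold because (\ref{exact}) holds throughout. Thus, the permutations of $Q$ act continuously by automorphisms of $A_i$. Fix a bijection $x_0\in V$ and put $R_i=S^{x_0}_i$. Let $a^x_i$ be the action of $x^{-1}x_0$ on $A_i$, extended by the identity.

If $x\in V$, then the altered segments lie in $V$, and so $(S^x_i)$ is dense by induction. Hence, $O_u$ contains every bijection in $V$.

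Now take a condition in $D_{c_0}$. The part of $x$ which it determines extends to a bijection $x'\in V$, and some finite part of $x'$ ensures membership in $O_u$. This finite part prescribes finitely many values in $Q$ for finitely many further embeddings $\phi_n$. Since $Q$ is one orbit and $c_0\notin Q$, we can realize these values by canonical maps on small clopen sets. Lemma \ref{canon}(b) then extends them to embeddings of $C$ with disjoint ranges, missing $c_0$ and the earlier ranges. So the conditions which force $x\in O_u$ are dense, and the generic decomposition gives a point of $O_u$.
\end{proof}

\section{\textbf{The Model}}

\subsection{Tame Extensions}

Call an extension $W'\supset W$ \emph{tame} if every subset of $\om_1$ in $W'$ whose proper initial segments lie in $W$ is itself in $W$. The same then holds for $\om_1$-sequences of reals. Tame extensions compose. We call a forcing tame if all of its generic extensions are. The following facts are standard.

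\begin{lem}\label{tame}
\begin{enumerate}
\item[(a)] If $R\times R$ is ccc, then $R$ is tame.
\item[(b)] If $R$ is ccc and not tame, then some tame ccc forcing of size $\aleph_1$ adds an uncountable antichain to $R$.
\item[(c)] A finite support iteration of tame ccc forcings is tame. So is a finite support product whose finite subproducts are tame and ccc.
\end{enumerate}
\end{lem}

\begin{proof}
(a), (b): Suppose that $R$ is ccc and that $r$ forces $\dot f\in2^{\om_1}$ to be new with all proper initial segments old. Let $T$ be the tree of sequences which some $r'\le r$ forces to be initial segments of $\dot f$. Incomparable nodes have incompatible witnesses. The tree has height $\om_1$, and every node has incomparable extensions. So it is a Suslin tree. The square of a Suslin tree is not ccc, and so neither is $R\times R$. This proves (a).

By \cite{BMR}, the finite partial specializing functions on a tree with no uncountable chain form a ccc poset. The square of this poset is the same poset for two disjoint copies of the tree. So specializing $T$ is tame by (a). It adds an uncountable antichain to $T$ and hence to $R$.

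(c): For the iteration it suffices to treat a limit length. Given a set $B$ with old initial segments, choose for each $\al$ a condition in the generic which decides $B\cap\al$. If uncountably many of these lie in one proper initial part of the iteration, or in one finite subproduct, then $B$ lies in the corresponding extension and so is old.

For length of countable cofinality this holds by counting, and for cofinality above $\om_1$ by boundedness. In the other cases the ccc provides a continuous $\om_1$-chain of proper initial parts, or of countable subproducts, such that for club many $\al$ the name for $B\cap\al$ uses only the $\al$th term. Choose the $\al$th condition in that term. Its support is finite, and so Fodor's Lemma applies.
\end{proof}

In particular, Step 1 is tame and ccc. Assume inductively that all stages before $\la$ are tame and ccc. Let $z_1,\dots,z_n$ be new at $\la$, with no two eventually equal.

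\begin{lem}\label{reflect}
In $V'_\la$ let $(Z_\al)_{\al<\om_1}$ be a continuous increasing chain of countable sets of hereditarily countable sets. For club many $\al$, the ordinal $\al$ is good and $Z_\al\in N_\al$.
\end{lem}

\begin{proof}
For club many $\al$ the classes of the $z_i|\al$ are distinct and nonstandard. We can code the chain and the branches by a set $Z\subset\om_1$ so that $Z\cap\al$ codes $Z_\al$ and the $z_i|\al$ for club many $\al$. By tameness, for all $\be<\om_1$ and $\eta<\la$ there is $\be'<\om_1$ such that
\begin{equation}\label{new}
z_i|[\be,\be')\notin V_\eta\quad\text{for every }i.
\end{equation}
No branches are new at a stage of cofinality above $\om_1$, and so there are two cases.

\textbf{Case 1:} $\la$ is zero, a successor, or of countable cofinality. One $\be'$ works in (\ref{new}) for all $\eta<\la$. So for club many $\al$ the classes have age $\la$. By the ccc, each statement $\be\in Z$ depends on only countably many levels of Step 1. Hence, $Z\cap\al\in V^\al_\la=N_\al$ for club many $\al$.

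\textbf{Case 2:} $\la$ is the limit of a continuous increasing sequence $(\la_\al)_{\al<\om_1}$. No class has age $\la$, and so $V'_\la=V_\la$. By the ccc, $Z\cap\al\in V_{\la_\al}$ for club many $\al$. If $\al$ is also closed under the function $\be\mapsto\be'$ given by (\ref{new}) with $\eta=\la_\be$, then no final part of $z_i|\al$ appears before stage $\la_\al$. So the classes have age exactly $\la_\al$.
\end{proof}

\begin{theo}\label{step2}
In $V'_\la$ the poset $\PP=\prod_iP(L,L_{z_i})$ is ccc and tame. Hence, so is Step 2.
\end{theo}

\begin{proof}
Let $\mathcal A$ be a maximal antichain. For club many $\al$, the conditions in $\PP|\al$ which extend a member of $\mathcal A\cap\PP|\al$ are dense in $\PP|\al$. By Lemma \ref{reflect} we can take $\al$ good with this dense set in $N_\al$. By Theorem \ref{density} it is predense in $\PP$. So $\mathcal A\subset\PP|\al$, which is countable.

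Now let $p^0$ force that $\dot B\subset\om_1$ has all proper initial segments in $V'_\la$. We find an extension of $p^0$ which decides $\dot B$. We identify a generic with the tuple $h$ of isomorphisms which it adds. Let $\mathcal G$ be the group of $n$-tuples of automorphisms of $L$ which lie in $V$ and have compact support. It acts on $\PP$, and so $hk$ is generic whenever $h$ is generic and $k\in\mathcal G$.

Consider the club many good $\al$, above the levels of $p^0$, with the following properties. For each $\be<\al$ the conditions in $\PP|\al$ which decide $\be\in\dot B$ are dense in $\PP|\al$, and the record of these decisions belongs to $N_\al$. By Theorem \ref{density}, the restriction $h|\al$ of any generic to $L_{<\al}$ is generic over $N_\al$. Moreover, $\dot B[h]\cap\al$ is computed from $h|\al$ and the record.

Take a generic $h\supset p^0$. Some finite part of $h$ decides $\dot B\cap\al$. Let $b_\al$ be a frame in $L$ which supports its domain. Then
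\begin{equation}\label{invariant}
\dot B[hk]\cap\al=\dot B[h]\cap\al\quad\text{for all }k\in\mathcal G\text{ which fix }b_\al.
\end{equation}
This is a statement in $N_\al[h|\al]$, and so it is forced over $N_\al$ by some $p_\al\le p^0$ in $\PP|\al$. Hence, it holds for every generic which extends $p_\al$. Since this is a fact about the forcing relation, we can choose such pairs $(p_\al,b_\al)$ in $V'_\la$. Passing to a frame which supports more, we may assume that $b_\al$ also supports the domain of $p_\al$ and has $0$ and $\al$ among its levels.

By Fodor's Lemma there is a stationary set $\Sigma$ on which $p_\al$ has a constant value $p$ and the part of $b_\al$ below $\al$ has a constant value $a$. Extend $p$ to $p^*$ so that each coordinate has $a$ in its domain. We claim that $p^*$ decides $\dot B$.

If not, there are $p_0,p_1\le p^*$ which disagree about some statement $\be\in\dot B$. Choose $\al\in\Sigma$ above $\be$ and above their levels, and then $\al'\in\Sigma$ above the levels of $b_\al$. Extend $p_0$ and $p_1$ to tuples $g_0$ and $g_1$ of isomorphisms defined on $L_{<\al}$. Apply Lemma \ref{support} and Corollary \ref{tools}(b) in $V$ to get $k\in\mathcal G$, supported in $L_{<\al}$, which agrees with $g_0^{-1}g_1$ on the domain of $p_1$. Then $k$ fixes $a$, and $p_0\cup p_1k^{-1}$ is a condition because it is contained in $g_0$. So there is a generic $h\supset p_0$ with $hk\supset p_1$.

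By Lemma \ref{generate}, applied in each coordinate, $k$ is a product of elements of $\mathcal G$ each of which fixes $b_\al$ or $b_{\al'}$. Multiply $h$ by these factors in turn. Every intermediate generic extends $p$. So by (\ref{invariant}), for $\al$ or for $\al'$, the value of $\dot B\cap\al$ never changes. This contradicts the choice of $p_0$ and $p_1$.

The claim about Step 2 follows from the $\Delta$-system Lemma and Lemma \ref{tame}(c).
\end{proof}

\subsection{Martin's Axiom and the Main Theorem}

In Step 3 the usual bookkeeping presents a poset $R$ of size less than $\kappa$. If $R$ is ccc and tame, we force with it. If it is ccc and not tame, we destroy its ccc by Lemma \ref{tame}(b). Otherwise we do nothing. Thus, every stage is tame and ccc, and the induction is complete.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\kappa^{<\kappa}=\kappa$, every iterand has size at most $\kappa$ and $\mathfrak c=\kappa$ in $V_\kappa$. Let $R\in V_\kappa$ be a ccc poset of size less than $\kappa$, with fewer than $\kappa$ dense sets specified. It was presented at some stage when all of these were present. It was ccc then, and we did not destroy its ccc. So we forced with it. Hence, Martin's Axiom holds.

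In $V_\kappa$ every class has a parameter, and we form the space $X$. Every branch $x$ lies in some $V_\la$ with $\la<\kappa$. So it is eventually equal either to $\bar e$ or to a branch which was chosen in Step 2 of some stage. By (\ref{eventual}), $L_x\cong L$. Now apply Theorem \ref{criterion} and Proposition \ref{compact}.
\end{proof}

\begin{cor}
It is consistent with Martin's Axiom that a first countable homogeneous compactum maps continuously onto a homogeneous compactum which is not first countable.
\end{cor}

\begin{proof}
Dow and Pearl \cite{DP} proved that the countable power of a first countable, zero-dimensional space is homogeneous. The compactum $Y^\om$ is first countable and maps onto $X$.
\end{proof}

\noindent{\bfseries Remark.} The construction yields character $\aleph_1$, however large the continuum is. We do not know whether a homogeneous image of a first countable compactum can have larger character, or whether the example can be made a right topological group.

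\end{document}
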